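# Degrees of $p$-adically separating polynomials and restricted intersections modulo prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^k$ be a prime power. Babai, Frankl, Kutin and Štefankovič bounded a set system on $n$ points with $s$ intersection sizes modulo $q$, and set sizes outside these classes, by $\sum_{i\le D}\binom ni$. Here $D=D_p(s,k)\le2^{s-1}$ is the degree needed to separate an integer $p$-adically from $s$ residue classes. We show that for $s\ge2$
$$D_p(s,k)<2\Big(1+\sqrt{1-(2k)^{-1/(s-1)}}\Big)^{s-1},$$
and that this is sharp up to a factor $s^{O(1)}$ for every prime $p$ when $\log k\gg s$. We also give asymptotic formulas for $\log D_p(s,k)$ which cover all ways in which $s$ and $k$ can tend to infinity, for fixed as well as for growing $p$.

## 1. Introduction

In this paper we determine the asymptotic size of the exponent that $p$-adic separating polynomials give in the Frankl–Wilson problem modulo a prime power. We first recall the background.

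Let $p$ be a prime and $q=p^k$, and let $L$ be a set of $s<q$ integers which are distinct modulo $q$. Let $\mathcal F$ be a family of subsets of $\{1,\dots,n\}$ such that
$$|A|\notin L+q\mathbb Z\quad\text{and}\quad|A\cap B|\in L+q\mathbb Z\qquad(A,B\in\mathcal F,\ A\ne B).\tag{1.1}$$
For $k=1$, the theorems of Frankl and Wilson [FW] and of Deza, Frankl and Singhi [DFS] give $|\mathcal F|\le\sum_{i\le s}\binom ni$. For moduli that are not prime powers, Grolmusz [G] showed that there is no polynomial bound.

In 2001, Babai, Frankl, Kutin and Štefankovič [BFKS] treated prime powers. Write $\operatorname{ord}$ for the $p$-adic order. A polynomial $g\in\mathbb Z[x]$ *separates* an integer $\alpha$ from $L+q\mathbb Z$ if
$$\operatorname{ord}g(\alpha)<\operatorname{ord}g(x)\qquad\text{for all }x\in L+q\mathbb Z.$$
Let $D_p(s,k)$ be the least $D$ such that, for all $L$ of size $s$ and all $\alpha\notin L+q\mathbb Z$, some polynomial of degree at most $D$ does this. Put $D(s,k)=\max_pD_p(s,k)$. By [BFKS, Lemmas 3.1 and 5.1], condition (1.1) implies
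$$|\mathcal F|\le\sum_{i\le D_p(s,k)}\binom ni,\qquad\text{and}\qquad D(s,k)\le\min\Big\{2^{s-1},\Big(1+\frac{s-1}k\Big)^k\Big\}.\tag{1.2}$$

The same authors expressed $D(s,k)$ as the value of a discrete optimization problem, and showed that the value $2^{s-1}$ occurs. Further estimates are given in [BFKS, Section 7], and Katz and Zahl [KZ] studied the asymptotic structure of the optimal solutions. As far as we know, no asymptotic formula for $\log D(s,k)$ has been given when $s\to\infty$ with $\sqrt s\ll k\le e^{O(s)}$.

The dependence on $p$ is a separate question. Xu and Yip [XY, Section 2.2] pointed out that the sharpness proof in [BFKS] assumes $p>2^s$. They obtained the exponent $q-1$ (see also [H]), which improves (1.2) for small $q$.

All logarithms below are natural unless a base is shown. Our first result is an explicit upper bound.

**Theorem 1.1.** *Let $p$ be a prime and $2\le s<p^k$. Then*
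$$D_p(s,k)<2\Big(1+\sqrt{1-(2k)^{-1/(s-1)}}\Big)^{s-1}\le2\exp\sqrt{(s-1)\log(2k)}.\tag{1.3}$$

**Corollary 1.1.** *Let $s\ge2$, and let $D$ be the middle expression in (1.3). Suppose either that $\mathcal F$ satisfies (1.1), or that $0\notin L+q\mathbb Z$ and $|A\setminus B|\in L+q\mathbb Z$ for all distinct $A,B\in\mathcal F$. Then $|\mathcal F|\le\sum_{i\le D}\binom ni$.*

*Proof.* In the first case use (1.2). In the second case, $|\mathcal F|\le\sum_{i\le d}\binom ni$ whenever a polynomial of degree $d$ separates $0$ from $L+q\mathbb Z$, by [XY, Section 2.2]. ∎

*Example* 1.1. Let $q=2^{100}$ and $s=101$. Both exponents in (1.2) equal $2^{100}$, and $q-1$ is smaller only by one. The exponent in Corollary 1.1 is less than $1.6\times10^9$.

The shape of (1.3) is the right one, for every prime.

**Theorem 1.2.** *Let $p$ be any prime and $2\le s<k$. Then*
$$D_p(s,k)\ge\frac12\Bigg(1+\sqrt{1-\Big(\frac{s+1}{k+1}\Big)^{1/(s-1)}}\Bigg)^{s-1}.\tag{1.4}$$
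*If $k\ge2^{s^2}$, then $D_p(s,k)=2^{s-1}$.*

*Remark* 1.1. The function $\Phi(t)=\log(1+\sqrt{1-e^{-t}})$ is increasing and concave, with $\Phi(0)=0$. In particular it is Lipschitz away from $0$. So if $\log k\ge cs$ for a fixed $c>0$, the first bound in (1.3) and the bound (1.4) differ by a factor $s^{O_c(1)}$.

To describe the remaining ranges we need some notation. With $\varphi$ denoting Euler's function, put
$$\kappa_p=\sum_{i\ge1}\frac1{\varphi(p^i)}=\frac p{(p-1)^2},\qquad\omega(\theta)=e^\theta+e^{-\theta}-2,\qquad\gamma_p(\theta)=\frac{\omega(\theta)}{1-\kappa_p\omega(\theta)}.$$
Since $\omega(\log p)=1/\kappa_p$, the function $\gamma_p$ is defined for $0\le\theta<\log p$. We also allow $p=\infty$, with $\kappa_\infty=0$. For $y>0$ let
$$\Lambda_p(y)=\sup\Big\{\int_0^1\theta(u)\,du:\ \int_0^1u\,\gamma_p(\theta(u))\,du\le y\Big\},\tag{1.5}$$
where $\theta:(0,1]\to[0,\log p)$ is measurable. Here is our main theorem.

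**Theorem 1.3.** *Let $(p,s,k)$ run through a sequence with $p$ prime, $s<p^k$ and $s,k\to\infty$.*

(i) *If $s/k^2\to\infty$, then $\log D_p(s,k)\sim k\log\min\{p,s/k^2\}$.*

(ii) *If $s/k^2\to y\in(0,\infty)$, then $\log D_p(s,k)\sim k\Lambda_p(y)$ when $p$ is fixed, and $\log D_p(s,k)\sim k\Lambda_\infty(y)$ when $p\to\infty$.*

(iii) *If $s/k^2\to0$ and $\log k=o(s)$, then $\log D_p(s,k)\sim\sqrt{s\log(k/\sqrt s)}$.*

(iv) *If $\log k/\log s\to\infty$, then $\log D_p(s,k)\sim s\log\big(1+\sqrt{1-k^{-1/s}}\big)$.*

*Remark* 1.2. Every such sequence has a subsequence to which one of these cases applies. Lemma 3.3 identifies the extremal function in (1.5). For $p=\infty$ it is $\operatorname{arsinh}(t/u)$ for some $t>0$, and integration gives
$$y=\sqrt{1+t^2}-1+t^2\operatorname{arsinh}\frac1t,\qquad\Lambda_\infty(y)=\operatorname{arsinh}t+t\operatorname{arsinh}\frac1t.$$
The same lemma shows that $\Lambda_p(y)<\min\{\log p,\Lambda_\infty(y)\}$ for each prime $p$. Thus, for fixed $p$ and $s\sim yk^2$, the exponent $D_p(s,k)$ is smaller by a power than both $q-1$ and the exact value of $D(s,k)$.

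**Corollary 1.2.** *Fix a prime $p$, and let $s,k\to\infty$ with $s<q=p^k$. Then $D_p(s,k)=q^{1-o(1)}$ if and only if $s/k^2\to\infty$. Also, $D_p(s,k)=2^{s-o(s)}$ if and only if $(\log k)/s\to\infty$.*

*Proof.* Pass to subsequences. The ratio $\log D_p(s,k)/\log q$ tends to $1$ in case (i), and to $\Lambda_p(y)/\log p<1$ in case (ii). It tends to $0$ if $s/k^2\to0$, by (iii) and (1.2). The second assertion follows from (1.3) and (1.4). ∎

We stress that our lower bounds concern polynomials and not set systems. They show how far the method of [BFKS] can go, but we do not determine the true growth exponent of families satisfying (1.1). Kutin [K] constructed such families with exponent $s+\Omega(s^{1-\varepsilon})$. We have not been able to decide whether this exponent can grow faster than linearly in $s$.

Theorems 1.1 and 1.2 are proved in the next section. In Section 3 we compare $D_p(s,k)$ with the solution of a three-term recurrence and deduce Theorem 1.3.

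## 2. Proofs of Theorems 1.1 and 1.2

By a translation we may always assume that $\alpha=0$ and $L\subseteq\{1,\dots,q-1\}$. We extend $\operatorname{ord}$ to $\overline{\mathbb Q}_p$, and call $k-\operatorname{ord}\beta$ the *height* of $\beta\ne0$. The elements of $L$ have heights in $\{1,\dots,k\}$. If $x$ has height $j$ and $\beta$ has height $i$, then
$$\operatorname{ord}(x-\beta)-\operatorname{ord}\beta\ \begin{cases}=-(j-i)&\text{if }i<j,\\ \ge0&\text{if }i=j,\\ =0&\text{if }i>j.\end{cases}\tag{2.1}$$

*Proof of Theorem* 1.1. List $L$ as $\ell_1,\dots,\ell_s$, with heights $j_1\le\dots\le j_s$. As in [BFKS], we use a product $g(x)=\prod_r(x-\ell_r)^{m_r}$ with recursively chosen exponents, namely
$$m_r=1+\Big\lfloor\sum_{i<r}\Big(1-\frac{j_i}{j_r}\Big)m_i\Big\rfloor.$$
If $x\equiv\ell_r\pmod q$, then (2.1) gives
$$\operatorname{ord}g(x)-\operatorname{ord}g(0)\ge j_rm_r-\sum_{i<r}(j_r-j_i)m_i>0.$$
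So $g$ separates $0$ from $L+q\mathbb Z$.

Define $e_r=1+\sum_{i<r}(1-j_i/j_r)e_i$ and $N_r=1+e_1+\dots+e_r$. By induction $m_r\le e_r$, and hence $\deg g<N_s$. The definition of $e_r$ can be written as
$$\sum_{i\le r}j_ie_i=j_rN_{r-1}.$$
Subtracting two consecutive instances, we obtain
$$N_r=2N_{r-1}-\frac{j_{r-1}}{j_r}N_{r-2}\qquad(2\le r\le s),$$
with $N_0=1$ and $N_1=2$. So the ratios $x_r=N_r/N_{r-1}\in(1,2]$ satisfy $x_{r-1}(2-x_r)=j_{r-1}/j_r$. The product of these identities telescopes:
$$\prod_{r=2}^sx_r(2-x_r)=\frac{x_s}{x_1}\cdot\frac{j_1}{j_s}\ge\frac1{2k}.$$

Let $x$ be the geometric mean of $x_2,\dots,x_s$. Two applications of the AM–GM inequality show that the geometric mean of the numbers $2-x_r$ $(2\le r\le s)$ is at most $2-x$. Therefore $x(2-x)\ge(2k)^{-1/(s-1)}$, which gives
$$x\le1+\sqrt{1-(2k)^{-1/(s-1)}}.$$
Since $N_s=2x^{s-1}$, the first inequality in (1.3) follows. The second holds because $\Phi(t)\le\sqrt t$. ∎

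For lower bounds we must allow arbitrary roots in $\overline{\mathbb Q}_p$. We do so by averaging $\operatorname{ord}g$ over the residue classes.

**Lemma 2.1.** *Let $0\le a_j\le\varphi(p^j)$ be integers for $1\le j\le k$. Let $L_j$ consist of the numbers $p^{k-j}t$, where $t$ runs through the first $a_j$ positive integers prime to $p$, and put $L=\bigcup_jL_j$. Suppose that $g$ separates $0$ from $L+q\mathbb Z$ and has $n_j$ roots of height $j$, counted with multiplicity. If $a_j>0$, then*
$$\Big(\kappa_p+\frac{j+1}{a_j}\Big)n_j\ge1+\sum_{1\le i<j}(j-i)n_i.\tag{2.2}$$
*If $a_j=1$, the term $\kappa_p$ may be omitted.*

*Proof.* Let $\nu$ be the Haar measure restricted to $L_j+q\mathbb Z_p$ and normalized to have mass $1$. A residue class modulo $p^{k-j+i}$ has measure at most $\lceil a_j/\varphi(p^i)\rceil/a_j$ if $1\le i\le j$, and at most $p^{j-i}/a_j$ if $i>j$. Let $\rho$ be the sum of these bounds over all $i\ge1$. Then $\rho\le\kappa_p+(j+1)/a_j$, and $\rho\le j+1$ when $a_j=1$.

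Let $\beta$ have height $j$, and choose $x_0\in\mathbb Z_p$ nearest to $\beta$. Then $\operatorname{ord}(x-\beta)\le\operatorname{ord}(x-x_0)$ for all $x\in\mathbb Z_p$. Hence
$$\int\big(\operatorname{ord}(x-\beta)-\operatorname{ord}\beta\big)\,d\nu(x)\le\sum_{i\ge1}\nu\big(x_0+p^{k-j+i}\mathbb Z_p\big)\le\rho.\tag{2.3}$$

Clearly $g(0)\ne0$. By continuity, on $L_j+q\mathbb Z_p$ we have
$$1\le\operatorname{ord}g(x)-\operatorname{ord}g(0)=\sum_\beta\big(\operatorname{ord}(x-\beta)-\operatorname{ord}\beta\big),$$
the sum being over the roots of $g$. Integrate this with respect to $\nu$. By (2.3), a root of height $j$ contributes at most $\rho$. By (2.1), a root of height $i\in\{1,\dots,j-1\}$ contributes $-(j-i)$, and every other root contributes at most $0$. This proves the lemma. ∎

Note that $D_p(s,k)$ is nondecreasing in $s$ for $s<q$, since nonzero residues may be added to $L$. So Lemma 2.1 gives a lower bound for $D_p(s,k)$ whenever $\sum a_j\le s$.

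*Proof of Theorem* 1.2. Given integers $2\le J_1<\dots<J_s\le k+1$, apply Lemma 2.1 with one residue at each height $J_r-1$. If a separating polynomial has $m_r$ roots of this height, then
$$J_rm_r\ge1+\sum_{i<r}(J_r-J_i)m_i.\tag{2.4}$$

Put $\tau=((k+1)/(s+1))^{1/(s-1)}>1$, $J_1=2$ and $J_{r+1}=\lceil\tau J_r\rceil$. By induction $J_r\le(r+1)\tau^{r-1}$, so $J_s\le k+1$. Let $e_1,\dots,e_s$ be the real numbers giving equality in (2.4), and put $E_r=e_1+\dots+e_r$. Then $m_r\ge e_r$, and $\sum_{i\le r}J_ie_i=1+J_rE_{r-1}$. As before,
$$E_r=2E_{r-1}-\frac{J_{r-1}}{J_r}E_{r-2}\ge2E_{r-1}-\frac{E_{r-2}}\tau\qquad(r\ge2),$$
with $E_0=0$ and $E_1=1/2$. The number $x=1+\sqrt{1-1/\tau}$ satisfies $2-1/(\tau x)=x$. So induction gives $E_r\ge xE_{r-1}$, and (1.4) follows.

Now let $k\ge2^{s^2}$ and take $J_r=2^{r^2}$. Put $c_1=1$ and $c_r=2^{r-2}=c_1+\dots+c_{r-1}$ for $r\ge2$. Clearly $m_1\ge1$. If $r\ge2$ and $m_i\ge c_i$ for all $i<r$, then (2.4) gives
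$$m_r>c_r-\frac{J_{r-1}c_r}{J_r}>c_r-1,$$
and so $m_r\ge c_r$. Hence the degree is at least $\sum c_r=2^{s-1}$. The reverse inequality is in (1.2). ∎

## 3. Proof of Theorem 1.3

For a sequence $\sigma=(\sigma_1,\dots,\sigma_k)$ of nonnegative reals, define
$$V_0=V_1=1,\qquad V_{j+1}=(2+\sigma_j)V_j-V_{j-1}\quad(1\le j\le k),\tag{3.1}$$
and write $V(\sigma)=V_{k+1}$. With $d_j=\sigma_jV_j$, this is equivalent to
$$V_j=1+\sum_{1\le i<j}(j-i)d_i.\tag{3.2}$$
In particular $V_j$ is nondecreasing in $j$, and
$$1+\sum_jd_j\le V(\sigma)\le1+k\sum_jd_j.\tag{3.3}$$

**Lemma 3.1.** (a) *Let $0\le a_j\le\varphi(p^j)$ be integers with $\sum a_j\le s$. Put $\sigma_j=(\kappa_p+(j+1)/a_j)^{-1}$ if $a_j>0$, and $\sigma_j=0$ otherwise. Then $D_p(s,k)\ge(V(\sigma)-1)/k$.*

(b) *Let $L$ have $s_j$ elements of height $j$, where $\sum s_j=s$. Put $\sigma_j=0$ if $s_j=0$, and otherwise*
$$\frac1{\sigma_j}=\sum_{i=1}^j\max\Big\{\frac1{s_j},\frac1{\varphi(p^i)}\Big\}.\tag{3.4}$$
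*Then a polynomial of degree at most $skV(\sigma)$ separates $0$ from $L+q\mathbb Z$.*

*Proof.* (a) Comparing (2.2) with (3.2), we get $n_j\ge d_j$ by induction on $j$. Now use (3.3).

(b) We choose the multiplicities by minimizing an energy, as in classical potential theory (see [BR] for the $p$-adic setting). Let $L_j$ be the set of elements of $L$ of height $j$, and suppose that it is nonempty. For $\ell,\ell'\in L_j$ let
$$K(\ell,\ell')=\#\{1\le i\le j:\ \ell\equiv\ell'\ (\mathrm{mod}\ p^{k-j+i})\}.$$
Choose a probability vector $(\mu_\ell)_{\ell\in L_j}$ minimizing $I=\sum_{\ell,\ell'}\mu_\ell\mu_{\ell'}K(\ell,\ell')$. The set $L_j$ meets at most $\min\{s_j,\varphi(p^i)\}$ classes modulo $p^{k-j+i}$. So $I\ge1/\sigma_j$ by the Cauchy–Schwarz inequality. Moving $\mu$ towards the point mass at $\ell'$ cannot decrease $I$, and therefore
$$\sum_{\ell\in L_j}\mu_\ell K(\ell,\ell')\ge I\ge\frac1{\sigma_j}\qquad\text{for every }\ell'\in L_j.$$

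Let
$$g(x)=\prod_j\prod_{\ell\in L_j}(x-\ell)^{\lceil sk\,d_j\mu_\ell\rceil}.$$
If $x\equiv\ell'\pmod q$ with $\ell'\in L_j$, then $\operatorname{ord}(x-\ell)-\operatorname{ord}\ell\ge K(\ell,\ell')$ for $\ell\in L_j$. Together with (2.1) and (3.2), this gives
$$\operatorname{ord}g(x)-\operatorname{ord}g(0)\ge skV_j-\sum_{i<j}(j-i)(sk\,d_i+s_i)\ge sk-(k-1)s>0.$$
Finally, $\deg g\le sk\sum d_j+s\le skV(\sigma)$ by (3.3). ∎

Next we estimate the growth of (3.1).

**Lemma 3.2.** (a) *Let $1\le b<k$ and $\vartheta_{b+1}\ge\dots\ge\vartheta_k\ge0$. If $\sigma_j\ge\omega(\vartheta_j)$ for $b<j\le k$, then*
$$V(\sigma)\ge\sigma_b\exp(\vartheta_{b+1}+\dots+\vartheta_k).$$

(b) *Put $\theta_j=\log(V_{j+1}/V_j)\ge0$, $\eta_j=1-e^{-\theta_j}$ and $\Theta=\sum_{j=1}^k\theta_j=\log V(\sigma)$. Then*
$$\sigma_j=\omega(\theta_j)+\eta_j-\eta_{j-1}\qquad(1\le j\le k).\tag{3.5}$$
*If $\sum_jj\sigma_j\le s$, then*
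$$S:=\sum_{j=1}^kj\,\omega(\theta_j)\le s+\min\{k,\Theta\}.\tag{3.6}$$
*Moreover, for $1\le J\le k$,*
$$\sum_{j=1}^J\theta_j\le J\Big(1+\log\Big(2+\frac S{J^2}\Big)\Big).\tag{3.7}$$

*Proof.* (a) Let $W_b=0$ and $W_{b+1}=\sigma_b$, and continue by the recurrence in (3.1). Then
$$W_j=(j-b)\sigma_b+\sum_{b<i<j}(j-i)\sigma_iW_i,$$
so $0\le W_j\le V_j$ by (3.2) and induction. The inequality $W_j\ge e^{\vartheta_j}W_{j-1}$ holds for $j=b+1$. Whenever it holds,
$$W_{j+1}\ge(e^{\vartheta_j}+e^{-\vartheta_j})W_j-e^{-\vartheta_j}W_j=e^{\vartheta_j}W_j,$$
and so it holds for the next index too. Multiplying the displayed inequalities gives (a).

(b) Dividing (3.1) by $V_j$ gives (3.5). Since $\eta_0=0$, we have
$$\sum_{j=1}^kj(\eta_j-\eta_{j-1})=k\eta_k-\sum_{j<k}\eta_j.$$
Thus (3.6) follows from $0\le\eta_j\le\min\{1,\theta_j\}$. Finally, $\sum_{j\le J}je^{\theta_j}\le S+2J^2$. By the AM–GM inequality,
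$$J!\,\exp(\theta_1+\dots+\theta_J)\le\Big(\frac{S+2J^2}J\Big)^J.$$
As $J!\ge(J/e)^J$, this yields (3.7). ∎

**Lemma 3.3.** *Let $P$ be a prime or $\infty$, and let $y>0$. The supremum $\Lambda_P(y)$ is attained by a continuous, positive, decreasing function $\theta_*$ with $\int_0^1u\gamma_P(\theta_*)\,du=y$. It satisfies $u\gamma_P'(\theta_*(u))=c$ for a constant $c>0$. For every measurable $\theta:(0,1]\to[0,\log P)$,*
$$\int_0^1\theta\,du\le\Lambda_P(y)+\frac1c\Big(\int_0^1u\gamma_P(\theta)\,du-y\Big).\tag{3.8}$$
*For a prime $p$ we have $\Lambda_p(y)<\min\{\log p,\Lambda_\infty(y)\}$.*

*Proof.* The derivative $\gamma_P'(\theta)=2\sinh\theta/(1-\kappa_P\omega(\theta))^2$ increases from $0$ to $\infty$ on $[0,\log P)$. So for $c>0$ the equation $u\gamma_P'(\theta_c(u))=c$ defines a continuous, positive, decreasing function $\theta_c$. We have $\theta_c(u)\le\operatorname{arsinh}(c/2u)$, which is integrable, and $u\gamma_P(\theta_c)\le c\theta_c$ by convexity. Hence $\int_0^1u\gamma_P(\theta_c)\,du$ is finite and increases continuously from $0$ to $\infty$ with $c$. Choose $c$ so that it equals $y$, and put $\theta_*=\theta_c$.

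For each $u$, the value $\theta_*(u)$ maximizes the concave function $\theta-u\gamma_P(\theta)/c$. Integrating this inequality shows that $\theta_*$ is extremal, and gives (3.8).

If $P=p$ is a prime, then $\theta_*<\log p$ everywhere, so $\Lambda_p(y)<\log p$. Also $\int_0^1u\,\omega(\theta_*)\,du<y$, so (3.8) for $P=\infty$ gives $\Lambda_p(y)<\Lambda_\infty(y)$. ∎

*Proof of Theorem* 1.3. For the upper bounds, take a set $L$ that requires degree $D_p(s,k)$. Let $\sigma$ be as in Lemma 3.1(b), and use the notation of Lemma 3.2(b). By (3.4) we have $j\sigma_j\le s_j$, so (3.6) applies. Also,
$$\log D_p(s,k)\le\Theta+\log(sk).\tag{3.9}$$
For the lower bounds we specify the nonzero $a_j$ in Lemma 3.1(a). In that lemma $\sigma_j\ge1/(k+3)$ whenever $a_j>0$, since $\kappa_p\le2$.

**Case (i).** By (3.6), (3.7) with $J=k$, and (3.9),
$$\log D_p(s,k)\le k\log(s/k^2)+O(k)+\log(sk)=(1+o(1))\,k\log(s/k^2).$$
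Also $D_p(s,k)\le q-1$. Indeed, by Lucas' theorem $\binom{x-1}{q-1}$ is prime to $p$ exactly when $q\mid x$. This proves the upper bound.

For the lower bound let $b=\lceil2\log_2k\rceil+2$, and put
$$a_j=a=\min\{\lfloor s/k\rfloor,\,pk^2\}\qquad(b\le j\le k).$$
This is allowed, since $\varphi(p^j)\ge p\,2^{b-2}\ge pk^2$. Define $\vartheta>0$ by
$$\frac1{\omega(\vartheta)}=\kappa_p+\frac{k+1}a=\kappa_p+O\Big(\frac{k^2}s+\frac1{pk}\Big).$$
Lemmas 3.1(a) and 3.2(a) give $\log D_p(s,k)\ge(k-b)\vartheta-O(\log k)$. Passing to subsequences, we may assume that $p$ is constant or tends to infinity. In the first case $\vartheta\to\log p$. In the second case $\vartheta\ge\log\min\{p,s/k^2\}-O(1)$, and this minimum tends to infinity. So (i) holds.

**Case (ii).** Let $P=p$ if $p$ is fixed, and $P=\infty$ if $p\to\infty$. Let $\theta_*$ be as in Lemma 3.3.

Fix $0<\varepsilon<1$ and let $b=\lceil\varepsilon k\rceil$. For $b\le j\le k$ put
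$$\vartheta_j=\theta_*(j/k),\qquad a_j=\lceil(j+1)\gamma_p(\vartheta_j)\rceil.$$
If $P=\infty$, then $\gamma_p\to\gamma_\infty$ uniformly on $[0,\theta_*(\varepsilon)]$. So in both cases $a_j=O_\varepsilon(k)$, and
$$\sum_ja_j=k^2\Big(\int_\varepsilon^1u\gamma_P(\theta_*)\,du+o(1)\Big).$$
The integral is less than $y$. Thus eventually $a_j\le\varphi(p^j)$ and $\sum a_j\le s$. Since $\kappa_p+1/\gamma_p=1/\omega$, we have $\sigma_j\ge\omega(\vartheta_j)$. Lemmas 3.1(a) and 3.2(a) now give
$$\log D_p(s,k)\ge k\int_\varepsilon^1\theta_*\,du-o(k).$$
Letting $\varepsilon\to0$ proves the lower bound.

We turn to the upper bound, so $\sigma$ is again given by (3.4). Let $s_j>0$. As $s_j\le\varphi(p^j)$ and $\varphi(p^i)\ge2^{i-1}$,
$$\frac1{\sigma_j}=\frac j{s_j}+\kappa_p-\sum_{i\ge1}\min\Big\{\frac1{s_j},\frac1{\varphi(p^i)}\Big\}\ge\kappa_P+\frac{j-j_0}{s_j},\qquad j_0:=\lceil\log_2s\rceil+3.$$
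Let $\psi(t)=t/(1-\kappa_Pt)$. This function is convex on $[0,1/\kappa_P)$, and $\psi\circ\omega=\gamma_P$. For all $j>j_0$ we have shown that
$$\kappa_P\sigma_j<1\qquad\text{and}\qquad(j-j_0)\psi(\sigma_j)\le s_j.\tag{3.10}$$

Put $h=\lfloor\sqrt k\rfloor$, and consider those blocks
$$I_m=\{j_0+mh+1,\dots,j_0+(m+1)h\},\qquad m\ge1,$$
which lie in $\{1,\dots,k\}$. Let $\bar\sigma_m$ and $\bar\theta_m$ be the means of $\sigma_j$ and $\theta_j$ over $I_m$. Define $t_m\in[0,\log P)$ by $\omega(t_m)=\bar\sigma_m$. Summing (3.5) over $I_m$ and using Jensen's inequality, we get $\omega(\bar\theta_m)\le\omega(t_m)+1/h$. Since $\omega(t+v)\ge\omega(t)+v^2$ for $t,v\ge0$, it follows that $\bar\theta_m\le t_m+h^{-1/2}$.

Let $\theta(u)=t_m$ for $(m-1)h/k<u\le mh/k$, and let $\theta(u)=0$ elsewhere. By Jensen's inequality and (3.10),
$$k^2\int_0^1u\gamma_P(\theta)\,du\le\sum_mmh\cdot h\,\psi(\bar\sigma_m)\le\sum_{j>j_0}(j-j_0)\psi(\sigma_j)\le s.$$
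Only $O(\sqrt k)$ indices lie outside the blocks, and each has $\theta_j\le\log(2+s)=O(\log k)$. Hence, by (3.8),
$$\Theta\le k\int_0^1\theta\,du+o(k)\le k\Lambda_P(y)+o(k).$$
In view of (3.9), this proves (ii).

**Case (iii).** Put $\lambda=\log(k/\sqrt s)$. Then $\lambda\to\infty$, $\lambda=o(s)$ and $\log(sk)=o(\sqrt{s\lambda})$.

Since $\omega(\theta)\ge\theta^2$, the Cauchy–Schwarz inequality and (3.6) give $\Theta^2\le(s+\Theta)(1+\log k)$. So $\Theta=o(s)$ and $S\le(1+o(1))s$. Let $J=\lceil\sqrt s\,\rceil$. By (3.7) we have $\sum_{j\le J}\theta_j=O(\sqrt s)$, while
$$\sum_{J<j\le k}\theta_j\le\Big(S\sum_{J<j\le k}\frac1j\Big)^{1/2}\le(1+o(1))\sqrt{s\lambda}.$$
With (3.9), this is the upper bound.

For the lower bound put
$$a=\lceil\sqrt s\,\lambda^{-3/4}\rceil,\qquad r=\lfloor s/a\rfloor,\qquad\delta=\lambda/r,\qquad\xi=\sqrt{a\delta}.$$
Then $a=o(\sqrt s)$ and $ar\sim s$. Also $\delta\sqrt s\ge\lambda^{1/4}\to\infty$, and
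$$\xi^2\sim\frac{a^2\lambda}s\le2\lambda^{-1/2}+\frac{2\lambda}s\to0.$$
In particular $\delta\le\xi^2=o(\xi)$.

Let $j_m=\lfloor\sqrt s\,e^{m\delta}\rfloor$ for $1\le m\le r$. Then $j_r=k$, and $j_m/j_{m+1}=1-(1+o(1))\delta$ uniformly in $m$. So the $j_m$ are eventually distinct, and we may take $a_{j_m}=a$ in Lemma 3.1(a). As $j_m/a\to\infty$, we have $\sigma_{j_m}=(1+o(1))a/j_m$ uniformly. Define
$$M_m=d_{j_1}+\dots+d_{j_m},\qquad Z_m=\sqrt{\frac a\delta}\cdot\frac{V_{j_m}}{j_m}.$$
By (3.2), $V_{j_{m+1}}=V_{j_m}+(j_{m+1}-j_m)M_m$. Therefore
$$Z_{m+1}=(1-O(\delta))Z_m+(1+o(1))\xi M_m,\qquad M_{m+1}=M_m+(1+o(1))\xi Z_{m+1}.$$
Adding these equations gives, uniformly in $m$,
$$M_{m+1}+Z_{m+1}\ge\big(1+(1-o(1))\xi\big)(M_m+Z_m).$$
Now $M_1\ge1/(k+3)$, and $M_r+Z_r\le(1+\sqrt s)V(\sigma)$ because $a/\delta\le s$ eventually. Hence
$$\log V(\sigma)\ge(1-o(1))\,r\xi-O(\log(sk)).$$
Since $r\xi=\sqrt{ar\lambda}\sim\sqrt{s\lambda}$, Lemma 3.1(a) completes the proof of (iii).

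**Case (iv).** Here $k>s$ eventually, so Theorems 1.1 and 1.2 give
$$(s-1)\,\Phi\Big(\frac{\log((k+1)/(s+1))}{s-1}\Big)-\log2\le\log D_p(s,k)\le(s-1)\,\Phi\Big(\frac{\log(2k)}{s-1}\Big)+\log2.$$
Both arguments of $\Phi$ are asymptotic to $(\log k)/s$. As $\Phi$ is increasing and concave with $\Phi(0)=0$, the relation $t'\sim t$ implies $\Phi(t')\sim\Phi(t)$. Finally, $s\,\Phi((\log k)/s)\to\infty$. This proves (iv), and with it the theorem. ∎

## References

[BFKS] L. Babai, P. Frankl, S. Kutin and D. Štefankovič, *Set systems with restricted intersections modulo prime powers*, J. Combin. Theory Ser. A **95** (2001), 39–73.

[BR] M. Baker and R. Rumely, *Potential Theory and Dynamics on the Berkovich Projective Line*, Math. Surveys Monogr. 159, Amer. Math. Soc., Providence, RI, 2010.

[DFS] M. Deza, P. Frankl and N. M. Singhi, *On functions of strength $t$*, Combinatorica **3** (1983), 331–339.

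[FW] P. Frankl and R. M. Wilson, *Intersection theorems with geometric consequences*, Combinatorica **1** (1981), 357–368.

[G] V. Grolmusz, *Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs*, Combinatorica **20** (2000), 71–85.

[H] G. Hegedűs, *New upper bounds for the size of set systems with restricted intersections modulo prime powers*, preprint, arXiv:2501.02925.

[KZ] D. J. Katz and J. Zahl, *Bounds on degrees of $p$-adic separating polynomials*, J. Combin. Theory Ser. A **115** (2008), 1310–1319.

[K] S. Kutin, *Constructing large set systems with given intersection sizes modulo composite numbers*, Combin. Probab. Comput. **11** (2002), 475–486.

[XY] Z. Xu and C. H. Yip, *Sperner systems with restricted differences*, Combin. Theory **6** (2026), no. 1, Paper 3; arXiv:2210.02409.
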